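\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cT{\mathcal T}

\begin{document}
\title{Intermediate subfactors with no extra structure on two sides.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grossman and Jones proved that an irreducible quadrilateral $N\subseteq P,Q\subseteq M$ whose four sides are Temperley--Lieb subfactors is a commuting square, with two exceptions. We show that hypotheses on $N\subseteq P$ and $P\subseteq M$ alone suffice, and we find the exact amount of supertransitivity they require. For every choice of two Temperley--Lieb sides we then determine all pairs of indices at which a noncommuting quadrilateral exists. When these sides are $P\subseteq M$ and $Q\subseteq M$ we classify the noncommuting quadrilaterals, leaving out the indices $2$ and $3$ and finitely many other pairs of indices. They form three families.
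\end{abstract}

\section{Introduction}

Let $N\subseteq M$ be II$_1$ factors with $N'\cap M=\mathbb C$ and $[M:N]<\infty$. Two intermediate subfactors $P$ and $Q$ form a \emph{quadrilateral} if they generate $M$ and intersect in $N$. Its lower sides are $N\subseteq P$ and $N\subseteq Q$, and its upper sides are $P\subseteq M$ and $Q\subseteq M$. It \emph{commutes} if $E_PE_Q=E_QE_P$, that is, if the only angles between $P$ and $Q$ in the sense of \cite{SW} are $0$ and $\pi/2$.

A subfactor is \emph{$i$-supertransitive} if its planar algebra agrees with the Temperley--Lieb algebra up to the $i$-box space. It is \emph{supertransitive}, or has no extra structure, if this holds for all $i$. Its \emph{Coxeter number} is then $h$ if the index is $4\cos^2\pi/h$ with $h\geq4$, and $\infty$ if the index is at least $4$. Thus the indices $2$ and $3$ have Coxeter numbers $4$ and $6$. An ``even'' Coxeter number is always finite.

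In \cite{GJ}, Grossman and Jones found all noncommuting quadrilaterals with four $6$-supertransitive sides. Either $N$ is the fixed point algebra of an outer action of $S_3$ on $M$, or $N\subseteq M$ has the planar algebra of the GHJ subfactor for the trivalent vertex of $D_5$, of index $6+4\sqrt2$.

In \cite{GI}, Grossman and Izumi reached the same conclusion when both lower sides are $4$-supertransitive and both upper sides are $3$-supertransitive. In \cite{G}, Grossman took both lower sides supertransitive of index less than $4$, with no condition on the upper sides. He obtained one noncommuting quadrilateral for each even $h\geq6$ and none for odd $h$. It comes from the trivalent vertex of $D_{h/2+1}$, and we call it the \emph{fork}. More recently Bisch and Lim \cite{BL} have presented the planar algebras of a class of cocommuting quadrilaterals.

All of these results constrain both lower sides. Our first theorem assumes nothing about $Q$.

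\begin{theorem}\label{chain}
Let $N\subseteq P\subseteq M$ be II$_1$ factors with $N'\cap M=\mathbb C$ and $[M:N]<\infty$. Suppose $N\subseteq P$ is $i$-supertransitive and $P\subseteq M$ is $j$-supertransitive, where
$$(i\geq4\hbox{ and }j\geq3)\qquad\hbox{or}\qquad(i\geq6\hbox{ and }j\geq2).$$
Then $P$ commutes with every intermediate subfactor, unless

a) $[P:N]=3$, $[M:P]=2$ and $N=M^{S_3}$ for an outer action of $S_3$, or

b) $[P:N]=[M:P]=2+\sqrt2$ and $N\subseteq M$ has the planar algebra of the GHJ subfactor for the trivalent vertex of $D_5$.

\noindent For every other pair $(i,j)$ the conclusion fails, even for quadrilaterals in which $Q$ satisfies the same hypotheses as $P$.
\end{theorem}

Up to exchanging $P$ and $Q$ there are four ways to choose two sides of a quadrilateral. We settle the existence question for each of them, at all indices.

\begin{theorem}\label{two}
Prescribe the indices of two sides, with Coxeter numbers $h$ and $k$ respectively. A noncommuting quadrilateral in which these two sides are supertransitive exists in precisely the following cases.

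a) For $N\subseteq P$ and $P\subseteq M$: $(h,k)$ is $(6,4)$ or $(8,8)$.

b) For $N\subseteq P$ and $N\subseteq Q$: $h=k$ is even and at least $6$.

c) For $N\subseteq P$ and $Q\subseteq M$: $h$ and $k$ are even with $h\geq6$, or $(h,k)$ is $(10,5)$ or $(30,5)$.

d) For $P\subseteq M$ and $Q\subseteq M$: $h=k<\infty$, or $h$ and $k$ are both even, or one of them is $4$ or $6$, or $\{h,k\}$ is $\{5,10\}$ or $\{5,30\}$.
\end{theorem}

Below index $4$, part b) is contained in Grossman's theorem. The main work is in d), where nothing bounds $[M:N]$ or the number of angles in advance. It shows for instance that a quadrilateral with supertransitive upper sides of index at least $4$ always commutes. In the setting of d) we can also list the quadrilaterals.

\begin{theorem}\label{upper}
Suppose that neither $h$ nor $k$ is $4$ or $6$, and that they do not both belong to $\{5,8,10,12,18,30\}$. Up to isomorphism of standard invariants, the noncommuting quadrilaterals whose upper sides are supertransitive with Coxeter numbers $h$ and $k$ are exactly the following.

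a) If $h=k$ is even, the dual of the fork, with $[M:N]=2\cot^2\frac\pi h$.

b) If $h=k<\infty$, one with $[M:N]=h\cot^2\frac\pi h$. If $h$ is even there is one more, of half this index.

c) If $h$ and $k$ are even, one with $[M:N]=4\cot^2\frac\pi h\cot^2\frac\pi k$. If $h$ and $k$ are both divisible by $4$ there is one more, of half this index.
\end{theorem}

We do not list the quadrilaterals for the remaining pairs. When $h=k=4$ the dihedral groups give infinitely many.

Our proofs use bimodules. That of \ref{chain} develops the approach through $P-P$ bimodules introduced by Izumi (see \cite{GI}). For the upper sides we study alternating words in two bimodules, as was done for $A_3$ and $A_4$ subfactors in \cite{IMP} and \cite{L}. This leads to a pair of commuting Coxeter graphs. Such pairs were classified combinatorially by Stembridge \cite{S}, although we shall not need his list. The family \ref{upper} b) is built from the asymptotic inclusion, whose quadrilaterals are studied in \cite[\S7]{GI}.

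\section{Background.}
\subsection{Bimodules.}

All bimodules are bifinite. We write fusion by juxtaposition, direct sum as $+$, isomorphism as $=$ and containment as $\leq$. The dimension $\<x,y\>$ of the intertwiner space obeys Frobenius reciprocity. The statistical dimension $d(x)$ is additive and multiplicative. Categories of bimodules are taken to be full and closed under fusion, conjugates, sums and summands. If $\cC$ is such a category, $w_\cC$ denotes the largest submodule of $w$ lying in $\cC$. For $c\in\cC$ we have $(cw)_\cC=c\,w_\cC$ and $(wc)_\cC=w_\cC\,c$.

We use three standard facts (see \cite{CHJP}, \cite[\S2]{X} and \cite{HY}).

\begin{itemize}
\item A simple $N-M$ bimodule $m$ defines an irreducible subfactor of index $d(m)^2$. Its standard invariant is determined by the Q-system $\bar mm=L^2(M_1)$ in the category this Q-system generates.
\item The intermediate subfactors correspond to the factorisations $m=uv$, where $(u,v)$ is identified with $(u\theta,\theta^{-1}v)$ for $\theta$ invertible. They also correspond to the sub-Q-systems $u\bar u$ of $m\bar m$, and $(m\bar m)_\cC$ is always such a sub-Q-system. Inclusions between them correspond to factorisations into three terms.
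\item A unitary fusion category and a finite unitary module category over it can be realised by bimodules over II$_1$ factors.
\end{itemize}

Given $N\subseteq P,Q\subseteq M$ we fix the notation
$$\iota={}_NL^2(P)_P,\quad \kappa={}_PL^2(M)_M,\quad \mu={}_NL^2(Q)_Q,\quad \nu={}_QL^2(M)_M,$$
so that $m={}_NL^2(M)_M=\iota\kappa=\mu\nu$ is simple.

\subsection{Supertransitive subfactors.}

Define polynomials by $f_0=1$, $f_1(x)=x$ and $f_{j+1}=xf_j-f_{j-1}$. For a subfactor of index $\delta^2$ put $[j+1]=f_j(\delta)$. We also write $f_j$ for the $j$th Jones--Wenzl bimodule.

Let $P\subseteq M$ be supertransitive with Coxeter number $h$. Its $M-M$ bimodules form the \emph{even category} $\cA$. The simple objects are the self-conjugate bimodules $s_j=f_{2j}$ with $2j\leq h-2$, and
$$s_j^2=s_0+s_1+\dots+s_r,\qquad r=\min(2j,\,h-2-2j).$$
Put $s=s_1$. We read off the following.

\begin{remark}\label{fusion}
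Every noninvertible simple object generates $\cA$. There is a nontrivial invertible object only for even $h$, namely $g=f_{h-2}$, and $g\leq s_j^2$ iff $4j=h-2$. If $h\neq4,8$, then $s$ is the only noninvertible simple object which is contained in its square and whose square has at most three summands.
\end{remark}

Let $x$ be a simple bimodule with $d(x)=\delta$. Multiplying on one fixed side by $x$ or $\bar x$, whichever makes sense, is a symmetric operator $A$ on bimodules. It is the adjacency operator of a bipartite graph whose vertices are simple bimodules, and $d(Av)=\delta d(v)$. The component containing $v$ is the \emph{$A$-graph} of $v$. The next lemma is well known. Its second half is a form of the torsion-freeness of quantum $SU(2)$ (see \cite{AD}).

\begin{lemma}\label{graphs}
If $\delta=2\cos\pi/h$, every $A$-graph is of type $A$, $D$ or $E$ with Coxeter number $h$. If $x$ is supertransitive and $\delta\geq2$, every $A$-graph is $A_\infty$.
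\end{lemma}
\begin{proof}
The function $d$ is a positive eigenvector with eigenvalue $\delta$, which gives the first statement \cite{GHJ}. In the second case the $f_j$ are simple and of unbounded dimension, so $\<f_j(A)v,v\>=0$ for large $j$. The spectral measure at any vertex $v$ is therefore a polynomial multiple of the semicircle law. So the graph is infinite and has norm at most $2$, which leaves $A_\infty$, $D_\infty$ and the two-sided infinite path. Each of the last two has a vertex with $v\leq f_{4j}(A)v$ for all $j$.
\end{proof}

In these graphs the dimensions along an arm are proportional to $[1],[2],\dots$, starting at its end. In types $D$ and $E$ the number $h$ is even, and the dimensions increase strictly towards the trivalent vertex. An arm with one vertex will be called a \emph{short leaf}. For even $h$ the permutation $g_A=f_{h-2}(A)$ reflects a graph of type $A$. In type $D$ it exchanges the two short leaves if $4$ divides $h$, and is the identity otherwise.

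\section{Generalities.}
\subsection{Commuting and cocommuting quadrilaterals.}

A quadrilateral \emph{cocommutes} if its dual $M\subseteq\bar P,\bar Q\subseteq M_1$ commutes.

\begin{lemma}\label{comm}
A quadrilateral commutes iff $\bar\iota\mu$ is simple, and cocommutes iff $\kappa\bar\nu$ is simple. A cocommuting quadrilateral commutes iff $[M:N]=[M:P][M:Q]$, and then $\bar mm=\bar\kappa\kappa\bar\nu\nu$.
\end{lemma}
\begin{proof}
By \cite[\S3.3]{GJ}, commuting and cocommuting mean respectively that the multiplication map $\bar\iota\mu\to\kappa\bar\nu$ is injective and surjective. Its image is simple because $\<\bar\iota\mu,\kappa\bar\nu\>=\<m,m\>=1$. For the second statement compare dimensions, and use the multiplication map of the dual quadrilateral.
\end{proof}

\subsection{Commuting graphs.}

Let $A$ and $B$ be two commuting operators as above, with eigenvalues $\delta,\epsilon>1$ on the function $d$. Suppose that $\iota$, $\mu$ and $m$ are simple and
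$$m=A\iota=B\mu.$$
Suppose also that the two graphs of $m$ are as in \ref{graphs}, with Coxeter numbers $h$ and $k$.

\begin{lemma}\label{local}
There is a unique simple $\lambda$ contained in both $B\iota$ and $A\mu$. We have
$$B\lambda=\iota+I\leq Am,\qquad A\lambda=\mu+J\leq Bm,\qquad \frac{d(I)}{d(\iota)}=\frac{d(J)}{d(\mu)}.$$
Call this ratio $\rho$. If $\rho\neq0$, one of the following holds.

(i) $B\lambda=Am$ and $A\lambda=Bm$. Then $\delta=\epsilon$, $\lambda=A\mu=B\iota$ and $A^2m=B^2m$.

(ii) $I$ and $J$ are simple, and $m$ is trivalent in at least one graph. Then $\rho<2$, and either $h$ and $k$ are both even or $\{h,k\}$ is $\{5,10\}$ or $\{5,30\}$.
\end{lemma}
\begin{proof}
We have $\<B\iota,A\mu\>=\<A\iota,B\mu\>=1$, which gives $\lambda$. Then $\iota\leq B\lambda\leq BA\mu=Am$, and similarly for $A\lambda$. Both $d(B\lambda)/d(\iota)$ and $d(A\lambda)/d(\mu)$ equal $\delta\epsilon\,d(\lambda)/d(m)$.

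The bimodules $Am$ and $Bm$ are multiplicity free with at most three summands. Since $\<B\lambda,Am\>=\<A\lambda,Bm\>$, the bimodules $I$ and $J$ have equally many summands. This gives the two alternatives. In (i) we get $\rho=\delta^2-1=\epsilon^2-1$ and $d(\lambda)=d(m)$, so $\lambda=A\mu=B\iota$. Also $A^2m=AB\lambda=B^2m$.

In (ii), say $m$ is trivalent for $A$, so that $h$ is even. If $I$ lies on an arm with $j$ vertices then $\rho=[2][j]/[j+1]$. The possible values are
\begin{equation}\label{values}
\begin{array}{ll}
D:\ 1,\ \ 2\cos(2\pi/h);\qquad & E_6:\ 1.366\ldots;\\[2pt]
E_7:\ 1.347\ldots,\ \ 1.532\ldots;\qquad & E_8:\ 1.338\ldots,\ \ \frac{1+\sqrt5}2.
\end{array}
\end{equation}
All are less than $2$. If $k$ is not even, $m$ is bivalent for $B$ and $\rho=\epsilon^2-1$. This forces $k=5$ and $\rho=\frac{1+\sqrt5}2$, so $h$ is $10$ or $30$.
\end{proof}

\section{No extra structure on a lower side.}
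\subsection{Consecutive sides.}

\begin{lemma}\label{branch}
If $N\subseteq P$ is $2$-supertransitive and some intermediate subfactor does not commute with $P$, then $\<\bar\iota m,\bar\iota m\>\geq3$.
\end{lemma}
\begin{proof}
Write $\iota\bar\iota=1+X$ with $X$ simple. Then $\<\bar\iota m,\bar\iota m\>=1+\<X,m\bar m\>$. If $X$ occurred only once in $m\bar m=L^2(M)$, the projection $e_P$ would be central in $N'\cap M_1$.
\end{proof}

\begin{proof}[Proof of \ref{chain}, except for the last sentence]
Suppose some intermediate subfactor does not commute with $P$. Write $\bar\iota\iota=1+Y$ and $\kappa\bar\kappa=1+Z$. The $P-P$ bimodules $Y$ and $Z$ are simple and nontrivial, and $Y\neq Z$ since $m$ is simple. So $\bar\iota m=\kappa+Y\kappa$, where $Y\kappa$ does not contain $\kappa$ and $\<Y\kappa,Y\kappa\>=1+\<Y^2,Z\>$. By \ref{branch}, $Z\leq Y^2$. As $N\subseteq P$ is $4$-supertransitive, $Z$ is its Jones--Wenzl bimodule $f_4$, and
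$$Y^2=1+Y+Z,\qquad Y\kappa=\kappa_1+\kappa_2$$
with $\kappa_1$ and $\kappa_2$ simple.

We claim that $\<Z^2,Z\>\leq1$. If $j\geq3$ this follows from $4+\<Z^2,Z\>=\<(1+Z)^3,1\>\leq5$. If $i\geq6$, the intertwiners $1\to f_4f_4f_4$ lie in a $6$-box space spanned by Temperley--Lieb diagrams, and only one diagram caps off none of the three projections. This proves the claim. Hence $\<Z\kappa,Z\kappa\>=\<Z^2,1+Z\>\leq2$.

Write $\iota\kappa_r=m+m_r$ for $r=1,2$. Then
$$(1+2Y+Z)\kappa=\bar\iota\iota Y\kappa=2(\kappa+Y\kappa)+\bar\iota m_1+\bar\iota m_2,$$
so $Z\kappa=\kappa+\bar\iota m_1+\bar\iota m_2$. We may therefore suppose $m_1=0$, whence $d(\kappa_1)=d(\kappa)$. If also $m_2=0$, then $d(Y)=2$ and $d(Z)=1$. Otherwise $\bar\iota m_2$ is simple and contains $\kappa_2$, so $Z\kappa=\kappa+\kappa_2$ and $d(Z)=d(Y)$. Then $d(Y)^2=1+2d(Y)$, so $d(Y)=1+\sqrt2$. These are the indices in a) and b).

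The factorisation $m=\iota\kappa_1$ defines an intermediate subfactor $\tilde P$. It differs from $P$, because $\kappa_1\neq\kappa$ and $\bar\iota\iota$ contains no nontrivial invertible bimodule. Since $P$ is both minimal and maximal, $P$ and $\tilde P$ form a quadrilateral. It does not commute, as $\bar\iota\iota$ is reducible. Each of its sides has index $2$ or $2+\sqrt2$, or is $2$-supertransitive of index $3$, so has principal graph $A_3$, $A_7$ or $A_5$. The theorem of \cite{GJ} now identifies $N\subseteq M$.
\end{proof}

This also proves \ref{two} a). Sharpness is shown in \S\ref{sharp}.

\subsection{Lower and opposite sides.}

Let $N\subseteq P$ be supertransitive in a noncommuting quadrilateral, and let $A$ be left multiplication by $\iota$ and $\bar\iota$. By \ref{branch} and \ref{graphs}, $m$ is trivalent for $A$. So $h$ is even and at least $6$.

If $N\subseteq Q$ is supertransitive too, then $\iota\bar\iota=\mu\bar\mu$ by \ref{comm}, so $h=k$. Together with the existence of the forks, this proves \ref{two} b).

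\begin{proposition}\label{opposite}
Let $P$ and $Q$ be intermediate subfactors with $N\subseteq P$ and $Q\subseteq M$ proper and supertransitive. Let $B$ be right multiplication by $\nu$ and $\bar\nu$, and apply \ref{local} to $m=A\kappa=B\mu$. Then $P$ and $Q$ form a noncommuting quadrilateral iff case (ii) holds with $m$ trivalent for $A$.
\end{proposition}
\begin{proof}
The operators commute because they act on different sides. We have $\rho=0$ iff $\kappa=\lambda\nu$ and $\mu=\iota\lambda$, that is, iff $P\subseteq Q$. Otherwise $P$ and $Q$ form a quadrilateral, since $P$ is minimal and $Q$ is maximal. By \ref{comm} it commutes iff $A\mu=\lambda$, which is equivalent to $Am=B\lambda$.
\end{proof}

By \ref{local}, the condition in \ref{two} c) is therefore necessary.

\section{No extra structure on the upper sides.}

In this section $P\subseteq M$ and $Q\subseteq M$ are supertransitive, with indices $\delta^2,\epsilon^2$ and Coxeter numbers $h,k\notin\{4,6\}$. Their even categories are $\cA$ and $\cB$, and
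$$\bar\kappa\kappa=1+s,\qquad\bar\nu\nu=1+t.$$
Both categories now act on the same side of $m$, so we must work to obtain commuting graphs.

\subsection{Alternating words.}

\begin{definition}
A {\rm letter} of an even category is a noninvertible simple object whose square contains no nontrivial invertible object. A {\rm word} is a product $w=x_1\cdots x_n$ of letters taken alternately from $\cA$ and $\cB$. Write $\cC_i$ for the category of $x_i$, with $i$ read modulo $2$. The word is {\rm left free} if $(w\bar w)_{\cC_0}=1$, and {\rm right free} if $(\bar ww)_{\cC_{n+1}}=1$.
\end{definition}

Either condition makes $w$ simple, and reversing a word exchanges the two conditions. By \ref{fusion}, $s$ and $t$ are letters. All letters of $\cA$ have the same dimension only if $h\in\{5,8,10\}$, since otherwise $s_2$ is a letter and $[5]\neq[3]$.

The following argument of Goursat type is in the spirit of \cite{X2}.

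\begin{lemma}\label{goursat}
Let $\cC$ and $\cC'$ be even categories of $M-M$ bimodules, and suppose $(\xi\bar\xi)_\cC=1=(\bar\xi\xi)_{\cC'}$. If $(\xi y^2\bar\xi)_\cC\neq1$ for some letter $y$ of $\cC'$, there is an isomorphism $\phi$ from the fusion rules of $\cC'$ to those of $\cC$ such that $\xi c=\phi(c)\xi$ for all $c\in\cC'$. The same holds with left and right exchanged.
\end{lemma}
\begin{proof}
The bimodules $x\xi$, for $x$ simple in $\cC$, are simple and distinct. So are the $\xi c$, for $c$ simple in $\cC'$. By hypothesis $\<x\xi,\xi y^2\>\neq0$ for some simple $x\neq1$. Hence $x\xi=\xi z$ for a nontrivial simple $z\leq y^2$. The objects $c$ with $\xi c\in\cC\xi$ are closed under products and summands, and $z$ generates $\cC'$. This defines an injective, dimension preserving map $\phi$ of fusion rules. It is onto because its image contains a noninvertible simple object.
\end{proof}

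\begin{lemma}
Some word is not left free.
\end{lemma}
\begin{proof}
Suppose otherwise. Let $w\leq\bar mm$ be either $1$ or a word beginning with $t$. Then $\kappa w$ is simple and $\<\kappa w,\bar\iota m\>=\<w,\bar mm\>\neq0$. So $\kappa w\leq\bar\iota m$, and $sw\leq\bar\kappa\kappa w\leq\bar mm$. The same holds with $s$ and $t$ exchanged. Thus $\bar mm$ contains every alternating word in $s$ and $t$, which is impossible as $d(s),d(t)>1$.
\end{proof}

Let $x_1\cdots x_n$ be a shortest word which is not left free. All shorter words are free on both sides.

\begin{lemma}\label{long}
If $n\geq3$ then $h,k\in\{5,8,10\}$.
\end{lemma}
\begin{proof}
Put $\xi=x_1\cdots x_{n-1}$. By \ref{goursat}, $\xi c=\phi(c)\xi$ for all $c\in\cC_n$, with $\phi(c)\in\cC_2$. Let $c$ be any letter of $\cC_n$ and put $u=x_2\cdots x_{n-1}c$. The word $w=x_1u=\phi(c)\xi$ is not right free, since $\bar ww\geq\bar\xi\xi\geq x_{n-1}^2$. Applying \ref{goursat} to $u$ gives $x_1u=uy$ for a letter $y$ of $\cC_{n+1}$. Thus
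\begin{equation}\label{shift}
w=\phi(c)\xi=x_2\,v(c),\qquad v(c)=x_3\cdots x_{n-1}\,c\,y.
\end{equation}
The words $\xi$ and $v(c)$ have length $n-1$, so they are left free. Therefore $\phi(c)^2=(w\bar w)_{\cC_2}=x_2^2$, and every letter $c$ of $\cC_n$ has dimension $d(x_2)$.

If $n$ is odd, $\phi$ transfers this property to the other category. If $n$ is even, apply the same argument to the reverse of $w$.
\end{proof}

Among these pairs, only $\{5,8\}$ is absent from \ref{two} d). We remove it by an argument modelled on the Feit--Higman theorem. Ostrik \cite[Theorem 1.2]{O2} proved that every formal codegree of a fusion category, and in particular its dimension, is a \emph{$d$-number}. This means an algebraic integer generating a Galois invariant ideal.

\begin{lemma}\label{five-eight}
If $\{h,k\}=\{5,8\}$ then $n\leq2$.
\end{lemma}
\begin{proof}
Say $h=8$. The letters are $s$, $gs$ and $t$, with $s^2=1+s+gs$ and $t^2=1+t$. Suppose $n\geq3$. The two fusion rules differ, so $n=2r$ with $r\geq2$. Reversing $w$ if necessary, we may take $\cC_n=\cA$.

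\emph{Step 1: $gt=tg$.} By (\ref{shift}) and a comparison of dimensions, $v(c)$ is $\xi$ or $g\xi$. Put $\zeta=x_3\cdots x_{n-1}$. Then
$$\<v(s),v(gs)\>=\<\zeta s,\zeta gs\>+\<\zeta s,\zeta gst\>=0,$$
because $\zeta$ is right free and $\zeta gst$ is simple of larger dimension than $\zeta s$. So $g\xi$ is a word beginning with $t$, and $gtg\leq\xi\bar\xi$. Let $w'$ be the shortest initial segment of $\xi$ with $(w'\bar w')_{g\cB g}\neq1$. If $gtg\neq t$, then $w'=\eta x$ for a nonempty word $\eta$ and a letter $x$. By \ref{goursat}, $\eta x=x'\eta$ with $x'\in g\cB g$. So $w'$ is not right free, contradicting the minimality of $n$.

\emph{Step 2: the fusion ring.} We now have $(ts)^r=(st)^r$ up to a factor $g$. Hence the objects $x$ and $gx$, with $x$ an alternating word in $s,t$ of length between $0$ and $n$, span a ring. They are simple, since each nonempty $x$ is a letter times $1$ or a left free word. So they are the simple objects of a fusion category $\cD$.

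There are no other coincidences among them. Indeed $a=d(s)=1+\sqrt2$ and $b=d(t)=\frac{1+\sqrt5}2$ are multiplicatively independent, so the dimension determines how often each letter occurs. For $0<j<r$ the word $(st)^j$ is left free, so it differs from $(ts)^j$ and $(ts)^jg$. Finally $gx\neq x$, because $(x\bar x)_\cA$ is $1$ or $s^2$.

Setting $g=1$ in the fusion algebra thus gives the Hecke algebra of the dihedral group of order $2n$ with parameters $a^2,b^2$, in its normalised standard basis. Twice each Schur element is a formal codegree of $\cD$. By \cite[Theorem 8.3.4]{GP}, the Schur elements include
$$(1+a^2)(1+b^2)\sum_{j=0}^{r-1}(ab)^{2j}\qquad\hbox{and}\qquad
\frac{n\,(ab+\frac1{ab}-\theta)(\frac ab+\frac ba+\theta)}{4-\theta^2},$$
where $\theta=2\cos\pi j/r$ and $0<j<r$. Here $ab+\frac1{ab}=\sqrt{10}+1$ and $\frac ab+\frac ba=\sqrt{10}-1$. We discard factors which are already $d$-numbers. Writing $U_r=f_{r-1}$, we find that $U_r(\sqrt{10}+1)$ and $9+2\theta-\theta^2$ are $d$-numbers.

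\emph{Step 3: arithmetic.} Choose $\sqrt{10}\in\mathbb Z_3$ so that $y=\sqrt{10}-1$ has $3$-adic valuation $v_3(y)=2$. By Galois invariance, $U_r(2+y)$ and $U_r(y)$ have the same valuation. The identity
$$U_e(2+z)=\sum_{i\geq0}\frac{e(e^2-1)\cdots(e^2-i^2)}{(2i+1)!}\,z^i$$
shows that $v_3(U_e(2+z))=v_3(e)$ whenever $v_3(z)\geq2$. If $r=2e$, then $U_r(y)=\pm yU_e(2-y^2)$ has valuation $2+v_3(r)$, which is impossible. So $r$ is odd, $U_r(y)$ is a $3$-adic unit, and $v_3(r)=0$.

Hence $r$ has a prime factor $p\geq5$. Take $\theta=2\cos2\pi/p$. A Galois invariant ideal of $\mathbb Z[\theta]$ is an integer times a power of the prime $(2-\theta)$ over $p$. The number $9+2\theta-\theta^2$ is congruent to $9$ modulo this prime. It is divisible by no rational prime, since $1,\theta,\theta^2$ belong to an integral basis for $p\geq7$, while for $p=5$ it equals $8+3\theta$. So it is a unit. But it equals $10-(1-\theta)^2$, and all its conjugates exceed $1$. This is a contradiction.
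\end{proof}

\begin{proposition}\label{permute}
Suppose that $h$ and $k$ are not both in $\{5,8,10\}$, or that $\{h,k\}=\{5,8\}$. Then either $s=t$, or else $s$ and $t$ are free and $st=ts$.
\end{proposition}
\begin{proof}
We have $n\leq2$, and one of $h,k$ is not $8$. If $n=1$, the categories share a noninvertible simple object. Then $\cA=\cB$, and $s=t$ by \ref{fusion}.

Let $n=2$, say with $x_1\in\cA$. We use \ref{goursat} three times. First $x_1t=\phi(t)x_1$, so $x_1t$ is not right free. Hence $st=t\psi(s)$ for an automorphism $\psi$ of the fusion rules of $\cA$. So $st$ is not left free, and $st=\chi(t)s$ for an automorphism $\chi$ of those of $\cB$. By \ref{fusion}, $\psi(s)=s$ or $\chi(t)=t$.
\end{proof}

\subsection{The fourth corner.}

In this subsection $s$ and $t$ are free and $st=ts$. In particular $\cA\neq\cB$, so every simple object of $\cA\cap\cB$ is invertible.

\begin{lemma}\label{square}
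There are a factor $L$, an $L-Q$ bimodule $\kappa'$ of dimension $\delta$, and an $L-P$ bimodule $\nu'$ of dimension $\epsilon$ such that
$$\nu'\kappa=\kappa'\nu\qquad\hbox{and}\qquad\nu\bar\kappa=\bar\kappa'\nu'.$$
Both of these bimodules are simple.
\end{lemma}
\begin{proof}
The bimodule $v=\nu s$ is simple, and $(\bar vv)_\cB=((1+t)s^2)_\cB=1+t$. So $v\bar\nu$ and $vt$ each have two simple summands, and $v\bar\nu\nu$ has three. One summand $s'$ of $v\bar\nu$ therefore has $s'\nu$ simple. This gives $s'\nu=\nu s$, and by reciprocity also $\bar s'\nu=\nu s$.

Let $\cC$ be the category generated by $s'$, and write $\nu\bar\nu=1+Z$. If $Z$ belonged to $\cC$, then $\nu t=Z\nu$ would be contained in some $\nu s^i$. But $\nu t$ contains the Jones--Wenzl bimodule $f_3$ of $Q\subseteq M$, and $\<f_3,\nu s^i\>=\<t+t_2,s^i\>=0$. Hence $Z\notin\cC$.

Now $\omega=\nu\bar\kappa$ is simple and $(\omega\bar\omega)_\cC=((1+s')(1+Z))_\cC=1+s'$. This sub-Q-system gives a factorisation $\omega=\bar\kappa'\nu'$ with $\bar\kappa'\kappa'=1+s'$, and the dimensions are as stated. The bimodule $\kappa'\nu$ is simple since $s'\neq Z$. Finally $\<\kappa'\nu,\nu'\kappa\>=\<\omega,\omega\>=1$, and the two sides have the same dimension.
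\end{proof}

Consider the $N-X$ bimodules for $X=M,P,Q,L$. Let $A$ be right multiplication by $\kappa$, $\kappa'$ and their conjugates, and define $B$ likewise from $\nu$ and $\nu'$. By \ref{square} these operators commute, so \ref{local} applies to $m=A\iota=B\mu$.

\begin{proposition}\label{rho}
$E_P$ and $E_Q$ commute iff $\rho=0$. Here $N$ may be any irreducible finite index subfactor of $M$ contained in $P\cap Q$.
\end{proposition}
\begin{proof}
Restricting the left action from $P\cap Q$ to $N$ commutes with $A$ and $B$, and rescales all dimensions equally. So it preserves $\lambda$ and $\rho$, and we may assume $N=P\cap Q$. The quadrilateral cocommutes because $s\neq t$.

If $\rho=0$, then $\iota=\lambda\nu'$ and $\mu=\lambda\kappa'$. The factorisation $m=\lambda(\nu'\kappa)$ then defines an intermediate subfactor contained in both $P$ and $Q$. So $[M:N]=\delta^2\epsilon^2$, and the quadrilateral commutes by \ref{comm}.

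Conversely, if it commutes then $\bar mm=1+s+t+st$, so $m$ is bivalent in both graphs. If $\rho\neq0$ we are in case (i), which gives $ms=mt$. But $\<ms,mt\>=1$, whereas $\<ms,ms\>\geq2$.
\end{proof}

\begin{proof}[Proof of necessity in \ref{two} d)]
All pairs not covered by \ref{permute} are on the list, so we may apply that proposition. If $s=t$, the dual quadrilateral does not commute, and $h=k$ is even by \ref{two} b). Otherwise $\rho\neq0$. By \ref{local} it remains to exclude case (i) with $h=k=\infty$. There $ms=mt$. Since $s$ and $t$ commute, $ms_j=mt_j$ for all $j$. As $\cA\cap\cB$ is trivial, $s_jt_j$ is simple. So $s_jt_j\leq\bar mm$ for all $j$, contradicting $[M:N]<\infty$.
\end{proof}

\section{The examples.}
\subsection{Three models.}

Let $R_0\subseteq R_1$ and $S_0\subseteq S_1$ be supertransitive with finite Coxeter numbers $h$ and $k$. Let $\cT$ be the system of bimodules they generate over the four factors $R_i\otimes S_j$. Its corner at $R_1\otimes S_1$ is $\cA\boxtimes\cB$. By a \emph{model} we mean a finite unitary module category over $\cT$ with simple objects $m=A\iota=B\mu$, where $m$ lies over this corner. Reflecting Temperley--Lieb diagrams turns left actions into right actions, so we may use either.

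\medskip\noindent\emph{The regular model}, for $h=k$. Let the Temperley--Lieb bimodules act on themselves from both sides. Take for $\iota$ and $\mu$ the two identity bimodules, and let $m=f_1$. Then $\lambda=\bar f_1$, and we are in case (i) of \ref{local}.

\medskip\noindent\emph{The twisted model}, for $h=2p+2$ and $k=2q+2$. In each even category, $1+g$ is a Q-system whose modules have a graph of type $D$ \cite{O1}. The tensor product of these two Q-systems is graded by $\mathbb Z/2\times\mathbb Z/2$. Twist its multiplication by the nontrivial $2$-cocycle of this group, and let $\xi$ be the free module over the resulting Q-system $E$. Put $x_{ij}=f_i(A)f_j(B)\xi$.

Since $gf_i=f_{2p-i}$, reciprocity shows that $m=x_{p-1,q-1}$ is simple and that
$$x_{p,q-1}=\iota+\iota',\qquad x_{p-1,q}=\mu+\mu'$$
with all four terms simple. From $A(\iota+\iota')=2m$ we get $A\iota=m$, and likewise $B\mu=m$. The endomorphism algebra of $x_{pq}$ is generated by two unitaries of order two. Without the twist they commute, the module is a tensor product, and $\rho=0$. With the twist they anticommute, so $x_{pq}=2\lambda$ with $\lambda$ simple. Then $B\lambda=\iota+\iota'$ and $A\lambda=\mu+\mu'$, so $\rho=1$. If $h\geq6$, the vertex $m$ is trivalent for $A$.

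The characters of $\mathbb Z/2\times\mathbb Z/2$ act on $E$ and permute the four choices of $(\iota,\mu)$ transitively. So the choice does not matter.

\medskip\noindent\emph{The golden model}, for $k=5$ and $h=10$ or $30$. Take a subfactor with principal graph $D_6$ or $E_8$, and put $j=1$ or $2$ respectively. Let $A$ be right multiplication by its generating bimodule. The graph has an end vertex $\tau$, at distance $j$ from the trivalent vertex, with $\tau^2=1+\tau$. On two copies of the graph, let $B$ be left multiplication by $\tau$, exchanging the copies.

The trivalent vertex is $m=\tau f_j$. Take $\mu=f_j$, and let $\iota$ be the short leaf different from $\tau$. Then $A\mu=f_{j-1}+f_{j+1}$, and $Bf_{j-1}$ is a vertex on the arm of $\tau$. So $\lambda=f_{j+1}$ and $J=f_{j+2}$. We are in case (ii), with $m$ trivalent for $A$.

\subsection{Existence of the quadrilaterals.}

Realise a model by $N-(R_i\otimes S_j)$ bimodules. Then $m$ defines an irreducible subfactor with two intermediate subfactors $P$ and $Q$ whose upper sides are supertransitive. If $h,k\notin\{4,6\}$ they do not commute, by \ref{rho}. Replacing $N$ by $P\cap Q$ gives the quadrilaterals required in \ref{two} d) for such $h$ and $k$.

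For the indices $n=2,3$ we permute tensor factors. Let $R_0\subseteq R$ be supertransitive of any allowed index \cite{P}. Let $G$ be the symmetric group on $n$ letters, and $H$ the stabiliser of the first letter. Put
$$M=(R^{\otimes n})^{H},\qquad P=(R^{\otimes n})^{G},\qquad Q=(R_0\otimes R^{\otimes(n-1)})^{H}.$$
The upper sides are supertransitive, of indices $n$ and $[R:R_0]$, and $N=P\cap Q=(R_0^{\otimes n})^G$. No nonzero element intertwines the copies of $R_0$ in two different tensor factors, so $N'\cap M=\mathbb C$. Take $0\neq y\in R$ with $E_{R_0}(y)=0$, and let $y_i$ be its copy in the $i$th factor. Then $y_2+\dots+y_n$ is an eigenvector of $E_QE_P$ with eigenvalue $(n-1)/n$. So the quadrilateral does not commute, and \ref{two} d) is proved.

To obtain opposite sides, we move the action of $A$ to the left by means of the Longo--Rehren construction \cite{LR}. Realising the regular model on the left gives a factor $T$ and simple $(R_i^{op}\otimes R_i)-T$ bimodules $e_i$ for $i=0,1$. They satisfy $e_i\bar e_i=\sum_l f_{2l}^{op}\boxtimes f_{2l}$. Multiplying $e_i$ by the generator in the first variable gives the same result as multiplying $e_{1-i}$ by the generator in the second.

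For an $N-(R_i\otimes S_j)$ bimodule $v$, put
$$\tilde v=(1\boxtimes v)(e_i\boxtimes1).$$
This is an $(R_i^{op}\otimes N)-(T\otimes S_j)$ bimodule, and $\<\tilde v,\tilde w\>=\<v,w\>$ by reciprocity. The operator $A$ has become left multiplication by the generator of $R_0^{op}\otimes N\subseteq R_1^{op}\otimes N$. The operator $B$ is right multiplication by the generator of $T\otimes S_0\subseteq T\otimes S_1$. Apply this to the twisted model with $h\geq6$ and to the golden model. By \ref{opposite}, this completes the proof of \ref{two} c).

\subsection{Sharpness of the supertransitivity hypotheses.}\label{sharp}

A pair $(i,j)$ not covered by \ref{chain} has $j=1$, or $i\leq3$, or both $i\leq5$ and $j\leq2$. The fork for $D_6$ is a counterexample for $j=1$. For $i\leq3$, take the fixed point algebras of two point stabilisers under an outer action of $S_4$, as in \cite{GI}. The lower sides are $3$-supertransitive and the upper sides have principal graph $A_5$.

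For the last case let $G\subset SU(V)$, with $V=\mathbb C^2$, be the binary icosahedral group, acting outerly on a II$_1$ factor $R$. Let $H$ be a binary dihedral subgroup of order $20$, and put
$$N=R^G,\qquad P=(R\otimes{\rm End}\,V)^G,\qquad M=(R\otimes{\rm End}\,V)^H.$$
Then $N'\cap M={\rm End}_HV=\mathbb C$. The side $N\subseteq P$ has principal graph $E_8^{(1)}$, so it is $5$-supertransitive. The side $P\subseteq M$ is $2$-supertransitive, because $G$ acts doubly transitively on the six points of $G/H$.

Diagonalise the cyclic subgroup of order $10$ in $H$. The matrix $u={\rm diag}(1,-1)$ commutes with $H$ up to signs, so ${\rm Ad}\,u$ is an automorphism of $M$ fixing $N$. Put $Q=uPu^*$, and let $X$ be the space of traceless matrices. The copies of $X$ in $L^2(M)$ correspond to lines in ${\rm Hom}_H(X,{\rm End}\,V)$. The line for $P$ is spanned by the inclusion and the line for $Q$ by ${\rm Ad}\,u|_X$, so $Q\neq P$. As $L^2(P)\cong L^2(Q)$, the quadrilateral does not commute. Its index is $24$. This finishes the proof of \ref{chain}.

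\section{Uniqueness.}

We now assume the hypotheses of \ref{upper} and take a noncommuting quadrilateral. By \ref{two} d), $h$ and $k$ are finite.

If $s=t$, the dual quadrilateral does not commute, so it is the fork by \cite{G}. Conversely, for $h\geq8$ the fork does not cocommute \cite[\S4.3]{GJ}. Its index is $2[h/2-1]^2=2\cot^2\pi/h$. This is case a). By \ref{permute} we may suppose from now on that we have the square of \ref{square}, with $\rho\neq0$.

\subsection{Reduction to the models.}

Choose a unitary $\nu'\kappa\to\kappa'\nu$. Its rotation is an intertwiner between simple bimodules of the same dimension $\delta\epsilon$, so it is unitary too. We thus have a crossing between Temperley--Lieb strings of two colours which satisfies all the Reidemeister II moves. It defines a unitary functor $\Phi$ from $\cT$ to the bimodules over $M,P,Q,L$. In this way our $N-X$ bimodules form a module category over $\cT$.

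\begin{lemma}\label{one}
In case (ii) of \ref{local}, both graphs of $m$ are of type $D$ and $\rho=1$.
\end{lemma}
\begin{proof}
Here $h$ and $k$ are even and at least $8$. Since $\rho<2$, the vertex $m$ is trivalent in both graphs. By symmetry we may assume that $k\geq14$ and $k\neq18,30$. By (\ref{values}), both graphs are of type $D$, and either $\rho=1$, or $h=k$ and $\rho=2\cos2\pi/h$.

Suppose the latter, and let $\iota'$ be the second short leaf of the $A$-graph of $m$. Write $A\mu=\lambda+e$. Then $Be=Am-B\lambda=\iota'$. So $e$ is simple of dimension $d(\mu)/\delta$, and $Ae=\mu$. As $\mu$ is bivalent for $A$, the vertex $e$ is an end of a graph of type $A$, or the end of the long arm of a graph of type $D$. Hence $f_4(A)e$ is simple, of dimension $[5]d(e)$. On the other hand
$$\<f_4(A)e,B^2e\>=\<f_4(A)\iota',\iota'\>=1.$$
So $[5]\leq\delta^2$, which means $h\leq12$. This is a contradiction.
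\end{proof}

\begin{proposition}\label{functor}
There is a unitary module functor from a model to our bimodules which takes its distinguished objects $m_0,\iota_0,\mu_0$ to $m,\iota,\mu$. The model is the regular one in case (i) and the twisted one in case (ii).
\end{proposition}
\begin{proof}
In case (i), choose a unitary $A\iota\to B\mu$. Its rotation is an intertwiner between $B\iota$ and $A\mu$. These are simple of dimension $d(m)$, so the rotation is unitary. The two unitaries identify the two actions of the Temperley--Lieb generator on $\iota+\mu$, compatibly with cups and caps. This is precisely a functor from the regular model.

In case (ii), write $h=2p+2$ and $k=2q+2$. By \ref{one}, $A\lambda=\mu+\mu'$, where $\mu$ and $\mu'$ are the short leaves of the $B$-graph of $m$. They have equal dimensions, so $\lambda$ is the middle vertex of an $A$-graph of type $A$. Let $e$ and $e'=g_Ae$ be its ends, with $\mu=f_{p-1}(A)e$ and $\mu'=f_{p-1}(A)e'$. Then
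$$f_{p-1}(A)Be=m=f_{p-1}(A)Be'.$$
So $Be$ and $Be'$ are vertices of dimension $d(m)/[p]$ in the $A$-graph of $m$. The only such vertex is the end $x$ of the long arm.

In its $B$-graph, $x$ is thus adjacent to two end vertices $e$ and $e'$. So this graph is of type $D$, and $x=f_{q-1}(B)\xi$, where $\xi$ is the end of its long arm. The permutation $g_B$ fixes $\xi$. So does $g_A$, since it commutes with $B$ and exchanges $e$ with $e'$.

The invertible part of the internal endomorphism algebra of $\xi$ is therefore a twisted group algebra $E$ of $\mathbb Z/2\times\mathbb Z/2$. We get a functor from $E$-modules to our bimodules which sends the free module to $\xi$. It sends $m_0$ to $m$ and short leaves to short leaves, so it preserves $\rho$. Since $\rho\neq0$, the cocycle of $E$ is nontrivial.
\end{proof}

\subsection{The proof of Theorem \ref{upper}.}

Let $\cD$ be the category generated by $\cA$ and $\cB$. Let $F_0\in\cA\boxtimes\cB$ be the internal endomorphism algebra of $m_0$. In the regular and twisted models its dimension is respectively
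$$\delta^2\sum_jd(s_j)^2=h\cot^2\frac\pi h\qquad\hbox{and}\qquad 4\cot^2\frac\pi h\cot^2\frac\pi k.$$
The functor of \ref{functor} gives a unital $*$-homomorphism
$$\Phi(F_0)\longrightarrow\bar mm.$$
It takes the distinguished subalgebras $1+s$ and $1+t$ to $\bar P$ and $\bar Q$. These generate $M_1$, so it is surjective.

Suppose first that $\cA\cap\cB$ is trivial. Then $\Phi$ identifies $\cA\boxtimes\cB$ with $\cD$. The algebra $F_0$ is simple, so the homomorphism is an isomorphism. Thus the model determines the standard invariant, and $[M:N]=d(F_0)$. Existence was shown in the previous section.

Otherwise $h$ and $k$ are even and the two objects $g$ coincide. Put $z=g\boxtimes g$. A dominant tensor functor between fusion categories is the free module functor of a commutative central algebra \cite[\S5]{BN}. For $\Phi$ this algebra is $1+z$. Its half-braiding is unique, since $\cA\boxtimes\cB$ has no nontrivial grading. So $\cD$ and $\Phi$ are determined, and by \cite{R} so is their unitary structure.

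Since $z$ fixes $m_0$, the algebra ${\rm Hom}(1,\Phi(F_0))$ is two-dimensional. The quotient $\bar mm$ contains $1$ only once. So $\Phi(F_0)$ is a sum of two simple algebras, and $\bar mm$ is one of them. The sign automorphism of $1+z$ induces an autoequivalence of $\cD$ which fixes $\Phi$ and exchanges these summands. Each model therefore gives at most one further standard invariant, of index $d(F_0)/2$.

It remains to decide when this one exists. The image $\theta$ of $z$ among the $P-P$ bimodules is invertible and satisfies $\theta\kappa=\kappa$. So $\theta\leq\kappa\bar\kappa$, which forces $\theta=1$. Hence $g_A\iota=g_B\iota$. In the twisted case $g_B$ reflects the $B$-graph of $\lambda$, so it exchanges $\iota$ and $\iota'$. Then $g_A$ does too, and $4$ divides $h$. Similarly $4$ divides $k$.

Conversely, take the regular model with $h$ even, or the twisted model with $h$ and $k$ divisible by $4$. For the usual braidings, $z$ has self-braiding $(-1)^{(h+k)/2}=1$. The $(1+z)$-modules in $\cA\boxtimes\cB$ therefore form a unitary fusion category. It contains $\cA$ and $\cB$ as full subcategories meeting in $\{1,g\}$, and it acts on the $(1+z)$-modules in the model.

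The object $z$ fixes $m_0,\iota_0,\mu_0$ and $\lambda_0$. So the free module on each of them splits into two simple halves of equal dimension. Choose halves with $m=A\iota=B\mu$. The free modules on $B\iota_0$ and $A\mu_0$ have a two-dimensional intertwiner space, which is accounted for by the halves of $\lambda_0$. Hence $\lambda$ is one of these halves, and $\rho$ has the same nonzero value as in the model. Realising this module category by bimodules and applying \ref{rho}, we obtain the required noncommuting quadrilateral.

For given $h$ and $k$ the indices listed in \ref{upper} are distinct, so the standard invariants are distinct. \qed

\end{document}
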